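\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\U}{{\mathcal U}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\strat}{{\mathfrak S}}
\newcommand{\hyp}{{\mathbb H}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\rhom}{R{\mathcal H}om}
\newcommand{\Adot}{\mathbf A^\bullet}
\newcommand{\Bdot}{\mathbf B^\bullet}
\newcommand{\Edot}{\mathbf E^\bullet}
\newcommand{\Gdot}{\mathbf G^\bullet}
\newcommand{\Ldot}{\mathbf L^\bullet}
\newcommand{\Vdot}{\mathbf V^\bullet}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

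\title{Vanishing Cycles Along Arcs and Thom's $a_F$ Condition for Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize Thom's $a_F$ condition for an arbitrary complex analytic map $F:X\to\C^p$ by vanishing cycles, extending Massey's theorem for $p=1$. As consequences, the existence of a Thom stratification of a fiber is a topological property, and a Whitney stratified map without blow-up in codimension $0$ is a Thom map.
\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $\U$ is open in $\C^n$, $X$ is a closed analytic subset of $\U$, and $F=(f_1,\dots,f_p):\U\to\C^p$ is complex analytic. We write $X_y:=X\cap F^{-1}(y)$ and $V(F):=X_0$.

Thom's $a_F$ condition is what allows the second isotopy lemma \cite{mather} to trivialize a map, whatever the dimension of the target. For $p=1$ it is well understood. Stratifications satisfying it exist \cite{hironaka}; Whitney stratifications adapted to $V(F)$ satisfy it \cite{bmm,parusinski}; and Massey \cite{massey}, generalizing L\^e and Saito \cite{lesaito}, characterized it by vanishing cycles. For $p>1$ the first two statements are false. We prove the third for all $p$, and use it to determine when the other two hold.

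\begin{defn}
For a complex submanifold $W\subseteq\U$, put
$$T^*_{F_{|W}}\U:=\{(x,\eta)\in T^*\U\ |\ x\in W,\ \eta(T_xW\cap\ker d_xF)=0\}.$$
A pair $(W,M)$ of submanifolds satisfies the {\bf $a_F$ condition at $x\in M$} if $\big(\overline{T^*_{F_{|W}}\U}\big)_x\subseteq\big(T^*_{F_{|M}}\U\big)_x$. For constant $F$, this is Whitney's condition (a).
\end{defn}

Let $R$ be a regular Noetherian ring of finite Krull dimension, and let $\Adot$ be a bounded constructible complex of sheaves of $R$-modules on $X$, with micro-support $SS(\Adot)$. We use the terminology of \cite{massey}, recalled in Section~\ref{sec:basic}. Briefly, the \emph{visible} strata are those that contribute to $SS(\Adot)$, and a complex is \emph{$\phi$-constructible along $M$} if it has no vanishing cycles for functions that are submersive on $M$.

\begin{thm}[Massey {\cite[Theorem 3.13]{massey}}]\label{thm:massey}
Let $p=1$ and $F=f$. Let $\W$ be an $\Adot$-partition of $X$, and let $M\subseteq V(f)$ be a complex submanifold of $\U$. Then $(\W,M)$ satisfies the $\Adot$-visible $a_f$ condition if and only if it satisfies the $\Adot$-visible Whitney (a) condition and $\phi_f\Adot$ is $\phi$-constructible along $M$.
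\end{thm}

When $p>1$, a map need not have a Milnor fiber at a point. It does have one along each arc in the target.

\begin{defn}
An {\bf arc} is a complex analytic germ $\gamma:(\C,0)\to(\C^p,0)$, possibly constant. Pull $\Adot$ back to $X_\gamma:=\{(z,s)\ |\ z\in X,\ F(z)=\gamma(s)\}$. Its nearby and vanishing cycles along the function $s$ are denoted by $\psi_\gamma\Adot$ and $\phi_\gamma\Adot$.
\end{defn}

These are constructible complexes on $V(F)$, related by a distinguished triangle $\Adot_{|V(F)}\to\psi_\gamma\Adot\to\phi_\gamma\Adot\to$. The stalk of $\psi_\gamma\Adot$ at $x$ is the hypercohomology of the \emph{Milnor fiber along $\gamma$}, that is, of $D_\epsilon(x)\cap X_{\gamma(s)}$, where $D_\epsilon(x)$ is an open ball and $0<|s|\ll\epsilon\ll1$.

Our main result, proved in pointwise form as Theorem~\ref{thm:main}, is the following.

\begin{mainthm}
Let $F:\U\to\C^p$ be any complex analytic map. Let $\W$ be an $\Adot$-partition of $X$, and let $M\subseteq V(F)$ be a complex submanifold of $\U$. The following are equivalent:
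\begin{enumerate}
\item $(\W,M)$ satisfies the $\Adot$-visible $a_F$ condition;
\item $(\W,M)$ satisfies the $\Adot$-visible Whitney (a) condition, and $\phi_\gamma\Adot$ is $\phi$-constructible along $M$ for every arc $\gamma$;
\item $\psi_\gamma\Adot$ is $\phi$-constructible along $M$ for every arc $\gamma$.
\end{enumerate}
\end{mainthm}

If $p=1$, then $\phi_\gamma\Adot\cong\phi_f\Adot$ for each non-constant arc, so the equivalence of (1) and (2) is Theorem~\ref{thm:massey}. For general $p$ we assume nothing about flatness, the discriminant, or the existence of a Thom stratification.

Behind the theorem are two exact formulas (Theorems~\ref{thm:nearby} and~\ref{thm:vanishing}). Consider the covectors over $V(F)$ that are limits of sequences
$$\xi_k+\lambda_k\cdot d_{x_k}F,\qquad (x_k,\xi_k)\in SS(\Adot),\quad\lambda_k\in\C^p.$$
The set of all such limits is $\bigcup_\gamma SS(\psi_\gamma\Adot)$. The set of limits with $|\lambda_k|\to\infty$ is $\bigcup_\gamma SS(\phi_\gamma\Adot)$. No closure of these unions is needed. The second formula is the harder one: at a given covector, its proof must rule out blow-up of $F$, using only information about one arc at a time.

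Here is a concrete case (Corollary~\ref{cor:lesaito}). Suppose that $X=\U$, that $V(F)$ has codimension $p$, and that $F$ is a submersion at the points of $V(F)$ outside a closed connected submanifold $M\subseteq V(F)$. Then $(\U,M)$ satisfies $a_F$ if and only if, for each arc $\gamma$, the Euler characteristic of the Milnor fiber along $\gamma$ is the same at all points of $M$. This is a L\^e--Saito theorem for maps.

We give two further applications.
\begin{itemize}
\item $V(F)$ has a stratification satisfying the visible $a_F$ condition if and only if, at each of its points, the cohomology of the nearby fibers is independent of the size of the neighborhood (Theorem~\ref{thm:exist}). For maps on a manifold, the existence of such a stratification is therefore a topological invariant.
\item A Whitney stratified map is a Thom map if and only if none of its strata has blow-up in codimension $0$ (Corollary~\ref{cor:bmm}).
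\end{itemize}

The closest earlier work is \cite{massey}, together with Massey's one-variable formulas \cite{enriched}. We use these formulas; their antecedents for characteristic cycles are in \cite{ginzburg,sabbah85,bmm}. For higher-dimensional targets, Henry, Merle and Sabbah \cite{hms} introduced maps without blow-up in codimension $0$ and studied their relative conormal spaces. Sabbah \cite{sabbah83} constructed vanishing cycles for maps without blow-up. Nadler \cite{nadler} and Liao \cite{liao} derive properties of nearby cycles from hypotheses of Thom type, and Fernandes and Takeuchi \cite{ft} consider a Thom condition in a prescribed direction of the target. Our concern is the converse, from vanishing cycles to Thom's condition. Restriction to arcs is the analytic counterpart of restriction to traits in Deligne's theory of nearby cycles over general bases \cite{orgogozo,illusie}.

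Section~\ref{sec:basic} contains the definitions and microlocal lemmas. Section~\ref{sec:main} recalls the one-variable formulas and proves the main results. Section~\ref{sec:relations} treats Whitney stratified maps.

\section{Basic Definitions and Results}\label{sec:basic}

All complexes are bounded, and a complex on a closed subset is extended by zero. ``Constructible'' means complex analytically constructible, unless we write $\R$-constructible. We omit shifts, which do not affect micro-supports, and we identify a complex covector with its real part. Strata are connected.

We use the following facts from \cite{ks} without comment. In a distinguished triangle, the micro-support of each term lies in the union of the other two. The micro-support of a constructible complex on $\U$ is a locally finite union of conormal varieties, each irreducible of dimension $n$. Complex Whitney stratifications are $\mu$-stratifications \cite{teissier,trotman}. Hence the cohomology of a complex is locally constant on the strata exactly when its micro-support lies in the union of their conormal bundles, and such complexes are stable under $\rhom$ \cite[8.4.1, 6.4.5]{ks}.

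\begin{defn}[\cite{massey}]
A {\bf partition} $\W$ of $X$ is a locally finite decomposition into complex submanifolds $W$ with $\overline W$ and $\overline W-W$ analytic. It is an {\bf $\Adot$-partition} if $SS(\Adot)\subseteq\bigcup_W\overline{T^*_W\U}$. A stratum $W$ is {\bf visible} if $\overline{T^*_W\U}\subseteq SS(\Adot)$. The {\bf $\Adot$-visible} $a_F$ (or Whitney (a)) condition for $(\W,M)$ is that condition for all pairs $(W,M)$ with $W$ visible.

A constructible complex $\Edot$ is {\bf $\phi$-constructible along $M$ at $x$} if $x\notin\supp\phi_g\Edot$ for each analytic germ $g$ vanishing at $x$ with $d_x(g_{|M})\neq0$. It is {\bf $\phi$-constructible along $M$} if this holds at every $x\in M$.
\end{defn}

By \cite[Theorem 2.10, Proposition 3.1]{massey},
\begin{equation}\label{eq:phicon}
\Edot\text{ is $\phi$-constructible along $M$ at $x$}\iff SS(\Edot)_x\subseteq(T^*_M\U)_x.
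\end{equation}
A stratum of a Whitney stratification is visible exactly when its normal Morse data have non-zero hypercohomology \cite[Proposition 2.6]{massey}.

\medskip

It is convenient to replace maps by projections. Let $Y$ be an open neighborhood of $0$ in some $\C^p$. A {\bf family} over $Y$ is a complex $\Bdot$ on $\U\times Y$. Its fiber over $y$ is a complex $\Bdot_y$ on $\U$. For analytic $\pi:Y'\to Y$, we write $\pi^*\Bdot$ for the pulled-back family, and we set $\psi_\gamma\Bdot:=\psi_s\gamma^*\Bdot$ and $\phi_\gamma\Bdot:=\phi_s\gamma^*\Bdot$. Points of $T^*(\U\times Y)$ are written $(q,y;\lambda)$, where $q=(z,\eta)\in T^*\U$ and $\lambda\in T^*_yY$.

\begin{defn}
The {\bf relative micro-support} $C(\Bdot)$ is the closure of the image of $SS(\Bdot)$ in $T^*\U\times Y$. Its fiber over $y$ is $C(\Bdot)_y\subseteq T^*\U$.

We let $I(\Bdot)\subseteq C(\Bdot)_0$ be the set of $q$ for which there are $(q_k,y_k;\lambda_k)\in SS(\Bdot)$ with $q_k\to q$, $y_k\to0$ and $|\lambda_k|\to\infty$.
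\end{defn}

The {\bf graph family} of $(F,\Adot)$ is the direct image $\Bdot$ of $\Adot$ under $z\mapsto(z,F(z))$. It has $\Bdot_y=\Adot_{|X_y}$, $\psi_\gamma\Bdot=\psi_\gamma\Adot$ and $\phi_\gamma\Bdot=\phi_\gamma\Adot$. By \cite[5.4.4]{ks},
\begin{equation}\label{eq:graph}
SS(\Bdot)=\{(z,\eta,F(z);\lambda)\ |\ (z,\eta+\lambda\cdot d_zF)\in SS(\Adot)\}.
\end{equation}
So $C(\Bdot)_0$ is the part of $\bigcup_{W\text{ visible}}\overline{T^*_{F_{|W}}\U}$ lying over $V(F)$.

For a constructible complex and an analytic function $g$, we have, up to shift,
\begin{equation}\label{eq:real}
\psi_g=\rhom(R_{\{\re g<0\}},-)_{|V(g)},\qquad \phi_g=\rhom(R_{\{\re g\geq0\}},-)_{|V(g)};
\end{equation}
see \cite[Exercise VIII.13]{ks} or \cite[Chapter 1]{schurmann}. For $\R$-constructible complexes, we take \eqref{eq:real} as the definition.

The next estimates are standard; compare \cite{nadler} and \cite[Appendix B]{ny}.

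\begin{lem}\label{lem:est}
Let $\Bdot$ be a family over $Y$.
\begin{enumerate}
\item For analytic $\pi:Y'\to Y$, we have $C(\pi^*\Bdot)_{y'}\subseteq C(\Bdot)_{\pi(y')}$. In particular, $SS(\Bdot_y)\subseteq C(\Bdot)_y$. If $\pi(0)=0$, then $I(\pi^*\Bdot)\subseteq I(\Bdot)$.
\item If $\Ldot$ is pulled back from $Y$, then $C(\rhom(\Ldot,\Bdot))\subseteq C(\Bdot)$.
\item Let $H\subseteq Y$ be a closed submanifold, and extend $\Bdot_{|\U\times(Y-H)}$ by zero. The relative micro-support of the result lies in the closure of $C(\Bdot)\cap\{y\notin H\}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[6.4.4, 6.2.4]{ks}, each $(q,y';\lambda')\in SS(\pi^*\Bdot)$ is a limit of points $(q_k,y'_k;\lambda_k\circ d_{y'_k}\pi)$, where $(q_k,y_k;\lambda_k)\in SS(\Bdot)$ and $y_k\to\pi(y')$. This gives the first inclusion in (1). If $\lambda$ is bounded on the part of $SS(\Bdot)$ over a neighborhood of $(q,0)$, the same is then true for $\pi^*\Bdot$. This gives the last inclusion.

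For (2) and (3), \cite[6.4.5, 6.3.2]{ks} show that each covector in the micro-support is a limit of sums of two covectors. The first lies in $SS(\Bdot)$, over $Y-H$ in case (3). The second has zero component along $\U$.
\end{proof}

With \eqref{eq:real}, the lemma shows that $SS(\psi_\gamma\Bdot)$, $SS(\phi_\gamma\Bdot)$ and $C(\phi_{y_1}\Bdot)_0$ all lie in $C(\Bdot)_0$. Here $y_1$ is a coordinate on $Y$, and $\phi_{y_1}\Bdot$ is regarded as a family over $V(y_1)$.

Now let $\Bdot$ be constructible with respect to a Whitney stratification of $\U\times Y$. For a stratum $S$, let $r_S$ be the generic rank of $S\to Y$, attained on $S^\circ\subseteq S$. Over $S^\circ$, the conormal bundle of $S$ projects onto the union of the conormal bundles of the fibers $S^\circ_y\subseteq\U$. The closure $C_S$ of this union is an irreducible analytic set of dimension $n+r_S$ (see \cite{hms}). The set $C(\Bdot)$ is the locally finite union of the $C_S$ with $S$ visible.

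\begin{lem}\label{lem:generic}
For constructible $\Bdot$, there is a nowhere dense closed analytic subset $\Theta$ of $C(\Bdot)$ such that $q\in SS(\Bdot_y)$ whenever $(q,y)\in C(\Bdot)-\Theta$.
\end{lem}

\begin{proof}
From each irreducible component $C_S$ of $C(\Bdot)$, put into $\Theta$ the points that do not lie over $S^\circ$, and those that lie on $C_{S'}$ for a visible $S'\neq S$.

Let $(q,y)\in C_S-\Theta$, with $q=(z,\eta)$. Choose an affine subspace $H\ni y$ of codimension $r_S$, transverse to the image of $T_{(z,y)}S$. Near $(z,y)$, the manifold $\U\times H$ is transverse to all strata, and it meets $\overline S$ in $S_y\times\{y\}$. Let $\Edot$ be the restriction of $\Bdot$ to $\U\times H$. A normal slice to $S_y\times\{y\}$ in $\U\times H$ is a normal slice to $S$. So this stratum is visible for $\Edot$, and $(q,y;0)\in SS(\Edot)$.

Let $\Gdot$ be the extension by zero of $\Edot_{|\U\times(H-\{y\})}$. Near $(q,y)$, the set $C_S$ has no points over $H-\{y\}$, and the other visible strata contribute nothing to $C(\Bdot)$. By Lemma~\ref{lem:est}(1) and (3), $(q,y)\notin C(\Gdot)$. The cone of $\Gdot\to\Edot$ is $\Bdot_y$, placed on $\U\times\{y\}$. Hence $q\in SS(\Bdot_y)$.
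\end{proof}

We next pass from families to complexes on the base. Let $Q$ be an $\R$-constructible sheaf on $\U$ with compact support. With $\operatorname{pr}:\U\times Y\to Y$ the projection, put
$$T_Q\Bdot:=R\operatorname{pr}_*\rhom(Q\boxtimes R_Y,\Bdot).$$

\begin{lem}\label{lem:test}
Let $\Bdot$ be $\R$-constructible, and suppose that $SS(Q)\cap C(\Bdot)_0$ lies in the zero section. After shrinking $Y$, the complex $T_Q\Bdot$ is $\R$-constructible and has the following properties.
\begin{enumerate}
\item $T_Q$ commutes with pull-back by analytic maps $Y'\to Y$. In particular, $(T_Q\Bdot)_y\cong\RHom(Q,\Bdot_y)$.
\item $T_Q\rhom(\operatorname{pr}^{-1}\Ldot,\Bdot)\cong\rhom(\Ldot,T_Q\Bdot)$ for $\R$-constructible $\Ldot$ on $Y$.
\item $T_Q$ commutes with $\psi_\gamma$, $\phi_\gamma$ and $\phi_{y_1}$.
\item If $(y;\lambda)\in SS(T_Q\Bdot)$, then $(z,0,y;\lambda)\in SS(\Bdot)$ for some $z\in\supp Q$.
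\item If $\Bdot$ is constructible and $\gamma$ is an arc, then $\gamma^{-1}T_Q\Bdot$ is locally constant on a small punctured disk.
\end{enumerate}
\end{lem}

\begin{proof}
By compactness, we may shrink $Y$ so that the hypothesis holds for all $C(\Bdot)_y$. By Lemma~\ref{lem:est}, it then holds for the pull-backs of $\Bdot$ and for $\rhom(\operatorname{pr}^{-1}\Ldot,\Bdot)$ as well. For each such family $\Edot$, the micro-supports of $\Edot$ and of the pull-back of $Q$ meet only in the zero section. By \cite[5.4.14]{ks},
$$\rhom(Q\boxtimes R,\Edot)\cong(\rhom(Q,R_\U)\boxtimes R)\overset{L}{\otimes}\Edot,$$
and the micro-support of this complex consists of differences of covectors in $SS(\Edot)$ and in $SS(Q\boxtimes R)$.

The projection is proper on the support. So we obtain $\R$-constructibility, (1) by proper base change, and (4) by \cite[5.4.4]{ks}. Item (2) is adjunction. Item (3) follows from (1), (2) and \eqref{eq:real}. For (5), apply (4) to $\gamma^*\Bdot$: on a compact set, the function $s$ has only finitely many stratified critical values.
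\end{proof}

The sheaf $Q$ constructed below is the constant sheaf on a lens, in the sense of Guillermou and Viterbo \cite{gv}.

\begin{lem}\label{lem:lens}
Let $Z\subseteq\U$ be a complex submanifold, let $q\in T^*_Z\U$ be non-zero, and let $\Omega$ be an open conic neighborhood of $q$. Let $\Edot$ be a complex with $SS(\Edot)=T^*_Z\U$ near $q$. Then there is a compactly supported $\R$-constructible sheaf $Q$ such that:
\begin{enumerate}
\item the non-zero covectors in $SS(Q)$ lie in $\Omega-T^*_Z\U$;
\item $\RHom(Q,\Gdot)=0$ for every complex $\Gdot$ with $SS(\Gdot)\cap\Omega=\emptyset$;
\item $\RHom(Q,\Edot)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Work in a coordinate ball in which $q=(0,dz_1)$ and $Z$ is a linear subspace of $V(z_1)$. By \cite[6.6.1]{ks}, there is a non-zero complex of modules $K$ such that $\Edot$ is joined to $K_Z$ by a chain of morphisms whose cones do not have $q$ in their micro-supports. Shrink $\Omega$ so that it misses these micro-supports and the zero section. Put
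$$h_a:=\re z_1+|z|^2-a\max(0,\delta^2-|z|^2)^2,\qquad O_a:=\{h_a<0\}.$$
For small $\delta>0$, the $h_a$ are $C^1$ functions with $dh_a(z)\in\Omega$ for $|z|\leq\delta$ and $|a|\leq2$. The sets $O_a$ increase with $a$, and they agree on $|z|\geq\delta$. Let $Q:=R_{O_1-O_{-1}}$.

A non-zero covector in $SS(Q)$ is a positive multiple of $dh_{\pm1}(z)$, with $h_{\pm1}(z)=0$ and $|z|\leq\delta$. On $Z$, the function $h_{\pm1}$ is a function of $|z|^2$ with positive derivative. Its only critical point on $Z$ is therefore $0$, where it does not vanish. This proves (1).

The complex $\RHom(Q,\Gdot)$ is the fiber of $R\Gamma(O_1;\Gdot)\to R\Gamma(O_{-1};\Gdot)$. So (2) is the non-characteristic deformation lemma \cite[2.7.2]{ks}, applied to the $O_a$.

By (2), $\RHom(Q,\Edot)\cong\RHom(Q,K_Z)$. The latter is $K$, since $O_1\cap Z$ is a ball and $O_{-1}\cap Z$ is empty.
\end{proof}

\section{Main Theorems}\label{sec:main}

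In this section, all families are constructible. We first recall the one-variable formulas.

\begin{thm}[{\cite[Theorems 3.2, 3.4]{enriched}}; see {\cite[Theorems 2.10, 3.7, 3.12]{massey}}]\label{thm:onevar}
Let $\Bdot$ be a family over a disk with coordinate $s$.
\begin{enumerate}
\item $q\in SS(\psi_s\Bdot)$ if and only if $(q,0)$ is in the closure of $C(\Bdot)\cap\{s\neq0\}$.
\item $SS(\phi_s\Bdot)=I(\Bdot)$.
\end{enumerate}
\end{thm}

Item (2) appears there as a statement about the blow-up of $SS(\Bdot)$ along the graph of $ds$. For $\eta\neq0$, it says that $(z,\eta)\in SS(\phi_s\Bdot)$ exactly when $[\eta:0]$ is a limit of directions $[\eta_k:\lambda_k-1]$, with $(z_k,\eta_k,s_k;\lambda_k)\in SS(\Bdot)$ tending to $(z,0,0;1)$. For $\eta=0$, the condition is $(z,0,0;1)\in SS(\Bdot)$. Since $SS(\Bdot)$ is conic, rescaling gives the form above.

\begin{thm}\label{thm:nearby}
For a family over any $Y$, we have $C(\Bdot)_0=\bigcup_\gamma SS(\psi_\gamma\Bdot)$.

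More precisely, let $(q(s),\gamma(s))$ be an analytic path in $C(\Bdot)$, with $\gamma(0)=0$, which avoids the set $\Theta$ of Lemma~\ref{lem:generic} for small $s\neq0$. Then $q(0)\in SS(\psi_\gamma\Bdot)$.
\end{thm}

\begin{proof}
For small $s\neq0$, Lemmas~\ref{lem:generic} and~\ref{lem:est} give $q(s)\in SS(\Bdot_{\gamma(s)})\subseteq C(\gamma^*\Bdot)_s$. So $q(0)\in SS(\psi_\gamma\Bdot)$ by Theorem~\ref{thm:onevar}(1). By curve selection, every point of $C(\Bdot)_0$ is $q(0)$ for such a path. The reverse inclusion was noted after Lemma~\ref{lem:est}.
\end{proof}

\begin{defn}
A covector $q\in T^*\U$ is {\bf quiet} for $\Bdot$ if $q\notin SS(\phi_\gamma\Bdot)$ for every arc $\gamma$.
\end{defn}

A covector that is quiet for $\Bdot$ is quiet for $\pi^*\Bdot$ whenever $\pi(0)=0$. Note that the neighborhood of $q$ avoided by $SS(\phi_\gamma\Bdot)$ is allowed to depend on $\gamma$.

\begin{lem}\label{lem:quiet1}
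Let $q$ be non-zero and quiet for $\Bdot$, and suppose that $\dim_qC(\Bdot)_0\leq n$. Then $q\notin C(\phi_{y_1}\Bdot)_0$.
\end{lem}

\begin{proof}
Suppose otherwise. By Theorem~\ref{thm:nearby}, there is an arc $\beta$ in $V(y_1)$ such that $q$ lies in the micro-support of $\Edot:=\psi_\beta\phi_{y_1}\Bdot$. Let $\Lambda\subseteq C(\Bdot)_0$ be a component of $SS(\Edot)$ through $q$.

Since $\dim_qC(\Bdot)_0\leq n=\dim\Lambda$, there is a non-zero $q'\in\Lambda$ with an open conic neighborhood $\Omega$ in which $C(\Bdot)_0$, $\Lambda$ and the conormal bundle of some submanifold $Z$ all coincide. No $SS(\phi_\gamma\Bdot)$ meets $\Omega$. Indeed, a component that met $\Omega$ would be an $n$-dimensional subset of $C(\Bdot)_0$ sharing an open set with $\Lambda$. It would then equal $\Lambda$ and contain $q$.

Take $Q$ from Lemma~\ref{lem:lens} for $Z$, $q'$, $\Omega$ and $\Edot$. It satisfies the hypothesis of Lemma~\ref{lem:test}. Put $\Vdot:=T_Q\Bdot$. For every arc,
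$$\phi_\gamma\Vdot\cong\RHom(Q,\phi_\gamma\Bdot)=0.$$

We claim that $\Vdot$ is constant near $0$. On a small ball, $R\Gamma(\Vdot)\cong\Vdot_0$, which gives a morphism from the constant complex with stalk $\Vdot_0$ to $\Vdot$. Let $\Gdot$ be its cone. Then $\Gdot_0=0$ and $\phi_\gamma\Gdot=0$, so $\psi_\gamma\Gdot=0$. By Lemma~\ref{lem:test}(5), $\Gdot_{\gamma(s)}=0$ for all small $s$, for each arc $\gamma$. The set where $\Gdot$ has non-zero stalks is subanalytic. If it accumulated at $0$, curve selection would give a real analytic path in it tending to $0$, and the complexification of this path would be an arc. This is impossible, and the claim follows.

Hence $\phi_{y_1}\Vdot=0$ near $0$, and $\RHom(Q,\Edot)\cong\psi_\beta\phi_{y_1}\Vdot=0$. This contradicts Lemma~\ref{lem:lens}(3).
\end{proof}

The dimension hypothesis is in fact automatic. The substitution $s=u^kw$ used to prove this is in the spirit of the L\^e--Iomdine formulas.

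\begin{lem}\label{lem:quiet2}
If $q$ is non-zero and quiet for $\Bdot$, then $C(\Bdot)_0\subseteq SS(\Bdot_0)$ near $q$. In particular, $\dim_qC(\Bdot)_0\leq n$.
\end{lem}

\begin{proof}
Suppose that $q=(x,\eta)$ is in the closure of $G:=C(\Bdot)_0-SS(\Bdot_0)$.

\smallskip
\emph{Step 1: a one-parameter family of arcs.} Let $\rho:\widetilde C\to C(\Bdot)$ be a resolution of singularities. By properness and curve selection, there is an analytic path $e(u)$ in $\widetilde C$ with $\rho(e(0))=(q,0)$ and $\rho(e(u))\in G\times\{0\}$ for $u\neq0$. In a chart at $e(0)$, choose a function vanishing on $\rho^{-1}(\Theta)$ but not identically, and a vector $v$ such that this function is not identically zero on the line $e(0)+sv$. For small $u$, it is then not identically zero on the line $e(u)+sv$. Write
$$\rho(e(u)+sv)=(c(u,s),\pi(u,s))\in T^*\U\times Y.$$
We have $\pi(u,0)=0$, so $\gamma_u:=\pi(u,\cdot)$ is an arc. Theorem~\ref{thm:nearby} gives $c(u,0)\in SS(\psi_{\gamma_u}\Bdot)$. Since $c(u,0)\notin SS(\Bdot_0)$ for $u\neq0$,
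\begin{equation}\label{eq:seen}
c(u,0)\in SS(\phi_{\gamma_u}\Bdot)\qquad\text{for small }u\neq0.
\end{equation}

\emph{Step 2: removing the blow-up.} Put $C:=C(\pi^*\Bdot)$. Each component of $C$ either has dimension at most $n+1$, or has dimension $n+2$ and $s$ is non-constant on it. Thus $\dim(C\cap\{s=0\})\leq n+1$. Let $C'$ be the union of the components of $C\cap\{s=0\}$ on which $u$ is not identically zero. Its fiber $C'_0$ over $(0,0)$ has dimension at most $n$.

Let $a_1,\dots,a_m$ define $C'$ near $(q,0,0)$. Each $ua_j$ vanishes on $C\cap\{s=0\}$. By the Nullstellensatz, there are $k\geq1$ and $\kappa>0$ such that
\begin{equation}\label{eq:loj}
|ua_j|^k\leq\kappa|s|\qquad\text{on $C$ near }(q,0,0),\text{ for all }j.
\end{equation}

Let $\Edot$ be the pull-back of $\Bdot$ by $(u,w)\mapsto\pi(u,u^kw)$. Over $u=0$, it is the constant family with fiber $\Bdot_0$. Use the triangle given by the decomposition into $\{u\neq0\}$ and $\{u=0\}$, together with Lemma~\ref{lem:est}(1) and (3). It shows that each point of $C(\Edot)_0-SS(\Bdot_0)$ is a limit of covectors $q_i$ with
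$$(q_i,u_i,u_i^kw_i)\in C,\qquad u_i\neq0,\qquad(u_i,w_i)\to(0,0).$$
If the limit is near $q$, then \eqref{eq:loj} gives $|a_j|^k\leq\kappa|w_i|\to0$ at these points, so the limit is in $C'_0$. Hence $\dim_qC(\Edot)_0\leq n$. As $q$ is quiet for $\Edot$, Lemma~\ref{lem:quiet1} yields $q\notin C(\phi_w\Edot)_0$.

\smallskip
\emph{Step 3: the contradiction.} Take a Whitney stratification adapted to $\Edot$ and to $V(w)$. In a fixed neighborhood of $(x,0,0)$, the hyperplanes $u=\text{const}\neq0$ are transverse to the strata. Vanishing cycles commute with restriction to such a transverse slice \cite[Lemma 4.3.4]{schurmann}. So, on a fixed neighborhood of $x$ and for small $u\neq0$, we have $(\phi_w\Edot)_u\cong\phi_{\gamma_u}\Bdot$. By \eqref{eq:seen}, $c(u,0)\in C(\phi_w\Edot)_u$. Letting $u\to0$ gives $q\in C(\phi_w\Edot)_0$, contrary to Step 2.
\end{proof}

\begin{thm}\label{thm:vanishing}
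For a family over any $Y$, we have $I(\Bdot)=\bigcup_\gamma SS(\phi_\gamma\Bdot)$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:onevar}(2) and Lemma~\ref{lem:est}(1), $SS(\phi_\gamma\Bdot)=I(\gamma^*\Bdot)\subseteq I(\Bdot)$.

Conversely, suppose that $q\in I(\Bdot)$ is quiet. Embedding $\U$ as $\U\times\{0\}$ in $\U\times\C$ multiplies both sides of the formula by the conormal line, so we may assume that $q$ is non-zero.

Since $SS(\Bdot)$ is conic, its closure in $T^*\U\times Y\times\mathbb P^p$ is analytic. Curve selection gives a path
$$(z(s),\eta(s),y(s);\lambda(s))\in SS(\Bdot),\qquad s\neq0,$$
in which $(z,\eta,y)$ is holomorphic with value $(q,0)$ at $s=0$, and $\lambda$ has a pole at $s=0$. The Liouville form vanishes along any path in a conic Lagrangian variety. Therefore
$$\sigma(s):=\lambda(s)\cdot y'(s)=-\eta(s)\cdot z'(s)$$
is holomorphic at $0$.

The row vector $\lambda(s)$ is a scalar function $b(s)$ with a pole, times a non-vanishing holomorphic row vector. So there is an invertible holomorphic matrix $P(s)$ with $\lambda(s)P(s)=(b(s),0,\dots,0)$. Define
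$$\pi:(\C^p\times\C,0)\to(Y,0),\qquad\pi(w,s):=y(s)+P(s)w.$$
This is a submersion, so $SS(\pi^*\Bdot)$ is the pull-back of $SS(\Bdot)$ \cite[5.4.5]{ks}. At the point $(z(s),0,s)$, it contains the covector
$$\eta(s)\cdot dz+b(s)\,dw_1+\sigma(s)\,ds.$$
As $s\to0$, the coefficient of $dw_1$ tends to infinity and all the others converge. Apply Theorem~\ref{thm:onevar}(2) with parameter $w_1$, treating the remaining coordinates as part of the fiber. It gives $q\in C(\phi_{w_1}\pi^*\Bdot)_0$. But $q$ is quiet for $\pi^*\Bdot$, so this contradicts Lemmas~\ref{lem:quiet2} and~\ref{lem:quiet1}.
\end{proof}

From now on, $\Bdot$ is the graph family of $(F,\Adot)$, and $\W$ is an $\Adot$-partition of $X$.

\begin{thm}\label{thm:main}
Let $M\subseteq V(F)$ be a complex submanifold of $\U$, and let $x\in M$. The following are equivalent:
\begin{enumerate}
\item $(\W,M)$ satisfies the $\Adot$-visible $a_F$ condition at $x$;
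\item $(\W,M)$ satisfies the $\Adot$-visible Whitney (a) condition at $x$, and every $\phi_\gamma\Adot$ is $\phi$-constructible along $M$ at $x$;
\item every $\psi_\gamma\Adot$ is $\phi$-constructible along $M$ at $x$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $C_x$ be the fiber of $C(\Bdot)_0$ over $x$. Item (1) says that $C_x\subseteq(T^*_M\U)_x$. This is equivalent to (3), by Theorem~\ref{thm:nearby} and \eqref{eq:phicon}.

A sequence $\lambda_k$ either has a convergent subsequence or tends to infinity. So \eqref{eq:graph} and Theorem~\ref{thm:vanishing} give
$$C_x=\Big(SS(\Adot)_x+\sum_i\C\,d_xf_i\Big)\ \cup\ \bigcup_\gamma SS(\phi_\gamma\Adot)_x.$$
Each $d_xf_i$ lies in the vector space $(T^*_M\U)_x$. The visible Whitney (a) condition at $x$ says that $SS(\Adot)_x$ lies in it too. By \eqref{eq:phicon}, (1) is equivalent to (2).
\end{proof}

\begin{rem}
If $F_{|M}$ merely has constant rank, then $a_F$ at $x$ is the same condition for $M$ as for $M\cap X_{F(x)}$. A singular target embeds locally in some $\C^p$. So the theorem describes Thom's condition for arbitrary complex analytic morphisms.
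\end{rem}

\begin{cor}\label{cor:lesaito}
Let $X=\U$ be connected. Let $\Sigma\subseteq V(F)$ be a closed analytic set with a Whitney stratification $\strat$, and suppose that $F$ is a submersion at each point of $V(F)-\Sigma$. The following are equivalent:
\begin{enumerate}
\item $(\U,M)$ satisfies $a_F$ for every $M\in\strat$;
\item for every arc $\gamma$, the complex $\phi_\gamma\C_\U$ is constructible with respect to $\strat$.
\end{enumerate}
If $\dim V(F)=n-p$, they are also equivalent to:
\begin{enumerate}
\item[3.] for every arc $\gamma$, the Euler characteristic of the Milnor fiber along $\gamma$ is constant on each $M\in\strat$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $\W=\{\U\}$, for which Whitney (a) is automatic. Each $\phi_\gamma\C_\U$ is supported on $\Sigma$. So it is $\phi$-constructible along all strata exactly when it is $\strat$-constructible, and Theorem~\ref{thm:main} shows that (1) and (2) are equivalent. Clearly (2) implies (3).

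If $\dim V(F)=n-p$, then $X_\gamma$ is a local complete intersection near $s=0$. Its constant sheaf, and hence $\phi_\gamma\C_\U$, is perverse up to shift \cite[Chapter 5]{dimca}. The micro-support of a perverse sheaf is the support of its characteristic cycle, and this cycle is determined by the stalkwise Euler characteristic. If that function is constant on strata, the cycle is supported on their conormal bundles. So (3) implies (2).
\end{proof}

\begin{exm}
One cannot test only lines, or only arcs with a bounded order of contact with a given curve. Let $P$ be a polynomial with $P(0)=0$, let $k\geq1$, and take
$$F(z,t)=(z,P(z)+z^kt),\qquad M=V(F)=\{z=0\}.$$
The general fiber is a point, so $(\C^2,M)$ fails $a_F$ everywhere on $M$. For a non-constant arc $\gamma=(\gamma_1,\gamma_2)$, the fiber over $\gamma(s)$ is empty or is the point with $t=(\gamma_2-P(\gamma_1))/\gamma_1^k$. So $\phi_\gamma\C_{\C^2}$ is constant on $M$ unless $\gamma_2-P(\gamma_1)=O(\gamma_1^k)$. For $P=z^2$ and $k=3$, no line detects the failure.
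\end{exm}

We turn to the existence of Thom stratifications.

\begin{defn}
The pair $(F,\Adot)$ {\bf has Milnor neighborhoods} at $x\in V(F)$ if $x$ has a basis of open neighborhoods $N_1\supseteq N_2\supseteq\cdots$ in $X$ with the following property. For each $j$, the restriction
$$\hyp^*(N_1\cap X_y;\Adot)\to\hyp^*(N_j\cap X_y;\Adot)$$
is an isomorphism for all $y$ in some neighborhood of $0$, which may depend on $j$.
\end{defn}

No regularity is required of the $N_j$, so the notion is purely topological.

\begin{thm}\label{thm:exist}
The following are equivalent:
\begin{enumerate}
\item $V(F)$ has a Whitney stratification such that $(\W,M)$ satisfies the $\Adot$-visible $a_F$ condition for each of its strata $M$;
\item $\dim C(\Bdot)_0\leq n$;
\item $(F,\Adot)$ has Milnor neighborhoods at every point of $V(F)$.
\end{enumerate}
In particular, for $X=\U$ and $\Adot=\Z_\U$, property (1) is invariant under homeomorphisms of the source and target.
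\end{thm}

Item (2) says that the visible strata have no blow-up in codimension $0$ along $V(F)$. Its equivalence with (1) goes back to \cite{hms}, and the implication from (1) to (3) is classical. The new implication is from (3) to (2), for which we need a lemma. Call a ball \emph{rational} if its center and radius are rational and its closure lies in $\U$.

\begin{lem}\label{lem:count}
Suppose that $V(F)$ is the union of countably many subsets $P_i$. Let $\mathcal E$ be a collection of constructible complexes on $V(F)$ whose cohomology sheaves are constant on each $P_i$. Then, over any relatively compact open $\U'\subseteq\U$, the set $\bigcup_{\Edot\in\mathcal E}SS(\Edot)$ is covered by countably many $n$-dimensional submanifolds.
\end{lem}

\begin{proof}
Let $\mathcal Z$ be the smallest collection of irreducible closed analytic subsets of $\U$ that contains the components of $V(F)$ and, with each member $Z$, contains:
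\begin{itemize}
\item the components of the singular locus of $Z$;
\item the components of the analytic closure in $\U$ of $P_i\cap Z\cap D$, for each $i$ and each rational ball $D$.
\end{itemize}
This collection is countable.

Fix $\Edot\in\mathcal E$ and $Z\in\mathcal Z$, and let $\mathcal G$ be the sum of the cohomology sheaves of $\Edot_{|Z}$. Consider the smooth points of $Z$ near which $\mathcal G$ is not locally constant. By local triviality, they form a union of strata of any Whitney stratification adapted to $\mathcal G$ and to the singular locus of $Z$. Their closure $Z^\flat$ is thus a proper analytic subset of $Z$. We claim that each component $Z'$ of $Z^\flat$ belongs to $\mathcal Z$.

Let $S$ be the dense stratum of $Z'$. Near each point of $S$, the set $Z$ is smooth and $Z^\flat=S$. By Baire's theorem, some $P_i\cap S$ is dense in a non-empty open subset of $S$. Choose $x\in P_i$ in this open subset. On a small ball $N$ about $x$ in $Z$, we have $\Gamma(N;\mathcal G)=\mathcal G_x$. This gives maps $\mathcal G_x\to\mathcal G_z$ for $z\in N$, which are bijective for $z\in S$. The set $N-S$ is connected, and $\mathcal G$ is locally constant on it. So the maps are bijective either for all $z\in N-S$ or for none. Since $\mathcal G$ is not constant on $N$, they are bijective for none.

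On the other hand, $\mathcal G$ is constant on $P_i\cap Z$, with finitely generated stalk. So the maps are bijective for $z\in P_i\cap Z$ close to $x$. Hence $P_i\cap Z\cap D\subseteq S$ for a small rational ball $D\ni x$. This set is dense in an open subset of $S$, so its analytic closure is $Z'$. This proves the claim.

Starting from the components of $V(F)$, repeatedly pass from $Z$ to the components of $Z^\flat$ and of the singular locus of $Z$, keeping only sets that meet $\U'$. This produces a finite subset $\mathcal F\subseteq\mathcal Z$. The complex $\Edot$ is constructible on $\U'$ for any Whitney stratification compatible with $\mathcal F$. Indeed, if $Z$ is a member of least dimension containing a given stratum, then the stratum misses both $Z^\flat$ and the singular locus of $Z$.

Choose one such stratification for each finite subset of $\mathcal Z$. The conormal bundles of all their strata give the required cover.
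\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Item (1) says that $C(\Bdot)_0\subseteq\bigcup_MT^*_M\U$, which implies (2). If (2) holds, Theorem~\ref{thm:nearby} shows that each component of $C(\Bdot)_0$ is a conormal variety. A Whitney stratification compatible with the projections of these components then satisfies (1).

Assume (1), and let $x\in V(F)$. All sufficiently small spheres about $x$ are transverse to the strata, so $d|z-x|^2\notin C(\Bdot)_0$ along them. On any compact shell between two such spheres, we therefore have $d|z-x|^2\notin C(\Bdot)_y\supseteq SS(\Bdot_y)$ for all $y$ near $0$. By the microlocal Morse lemma \cite[5.4.19]{ks}, small open balls are Milnor neighborhoods. This proves (3).

Assume (3). For an arc $\gamma$ and a rational ball $D$, put
$$H_\gamma(D):=\varinjlim_{\delta\to0}\hyp^*(D\times(0,\delta);\gamma^*\Bdot),$$
where $(0,\delta)$ is a real interval in the $s$-plane. Nearby cycles may be computed along a ray, so the sheaf associated with $H_\gamma$ is $\mathcal H^*(\psi_\gamma\Adot)$. By generic triviality of subanalytic families, restriction identifies $H_\gamma(D)$ with $\hyp^*(D\cap X_{\gamma(s)};\Adot)$ for all small $s>0$. We use this identification for finitely many balls at a time.

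For rational balls $D'\subseteq D$, let $P_{D,D'}$ be the set of $x\in D'\cap V(F)$ that have Milnor neighborhoods with
$$D'\cap X\subseteq N_j\subseteq D\cap X\subseteq N_1\qquad\text{for some }j.$$
These countably many sets cover $V(F)$. We claim that, for $x\in P_{D,D'}$, the map $H_\gamma(D)\to\mathcal H^*(\psi_\gamma\Adot)_x$ is onto, and that its kernel is the kernel of $H_\gamma(D)\to H_\gamma(D')$.

To see this, let $D''\subseteq D'$ be a rational ball containing $x$. Choose $k\geq j$ with $N_k\subseteq D''$, and work on the fiber over $\gamma(s)$ for small $s>0$. A class on $D''$, once restricted to $N_k$, extends to $N_1$ and so to $D$. This gives surjectivity. A class on $D$ that vanishes on $D''$ vanishes on $N_k$, hence on $N_j$, and hence on $D'$. This identifies the kernel.

The kernel does not depend on $x$. So, for every $\gamma$, the sheaf $\mathcal H^*(\psi_\gamma\Adot)$ is constant on each $P_{D,D'}$. By Lemma~\ref{lem:count} and Theorem~\ref{thm:nearby}, the analytic set $C(\Bdot)_0$ is locally covered by countably many $n$-dimensional manifolds. This proves (2).
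\end{proof}

\begin{exm}
Milnor neighborhoods at a single point do not suffice, even locally. Take the familiar map $F=(z_1z_3,z_2z_3)$ on $\C^3$, with constant coefficients. Its relative conormal space is the hypersurface $z_1\eta_1+z_2\eta_2=z_3\eta_3$. The part over $\{z_3=0\}$ has dimension $4$, so (2) fails in every neighborhood of the origin. But the covector $\eta=\bar z$ does not satisfy this equation at any non-zero point of $V(F)$. The argument for (3) above thus shows that balls are Milnor neighborhoods at the origin.
\end{exm}

\section{Relations with the Work of Brian\c con, Maisonobe, Merle, and Parusi\'nski}\label{sec:relations}

By \cite{bmm} and \cite{parusinski}, for a function $f$, any Whitney stratification in which $V(f)$ is a union of strata satisfies $a_f$. We now extend this to maps.

Say that $F$ is {\bf Whitney stratified} by $(\strat,\mathfrak T)$ if $\strat$ is a Whitney stratification of $X$, $\mathfrak T$ is a Whitney stratification of an open set containing $F(X)$, and $F$ maps each stratum of $\strat$ submersively into a stratum of $\mathfrak T$. The components of the sets $S\cap V(F)$ then form a Whitney stratification $\strat_0$ of $V(F)$.

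Such a map need not satisfy $a_F$. The standard example $F=(z_1^2-z_2^2z_3,\ z_2)$ is Whitney stratified by the $z_3$-axis, the origin of $\C^2$, and their complements. Yet $dz_3$ is a limit of relative conormal vectors at every point of the axis. Here $F$ has blow-up in codimension $0$, and this turns out to be the only obstruction.

\begin{thm}\label{thm:bmm}
Let $F$ be Whitney stratified by $(\strat,\mathfrak T)$, and let $\Adot$ be $\strat$-constructible. Suppose that the equivalent conditions of Theorem~\ref{thm:exist} hold. Then, for all $W,S\in\strat$ with $W$ visible, the pair $(W,S)$ satisfies $a_F$ at every point of $S\cap V(F)$.
\end{thm}

\begin{proof}
At $x\in S\cap V(F)$, the space $T_xS\cap\ker d_xF$ is the tangent space of the stratum of $\strat_0$ through $x$. By Theorem~\ref{thm:main}, it suffices to show that every $\psi_\gamma\Adot$ is $\strat_0$-constructible.

Let $\strat_1$ be a stratification as in Theorem~\ref{thm:exist}(1). By Theorem~\ref{thm:nearby}, every $\psi_\gamma\Adot$ is $\strat_1$-constructible. Call an open ball $D$, centered at $x\in V(F)$, \emph{small} if its boundary and all smaller concentric spheres are transverse to $\strat_0$ and $\strat_1$. For such a ball, $R\Gamma(D;\Edot)\cong\Edot_x$ whenever $\Edot$ is constructible for either stratification.

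Let $x\in M\in\strat_0$, and let $D$ be a small ball about $x$ with $D\cap M$ contractible. Take any $x'\in D\cap M$, and a small ball $D'$ about $x'$ with $\overline{D'}\subseteq D$. Put $Q:=R_{D-D'}$. Then $\RHom(Q,\Edot)$ is the fiber of $R\Gamma(D;\Edot)\to R\Gamma(D';\Edot)$. It vanishes if $\Edot$ is $\strat_0$-constructible.

Both boundary spheres are transverse to $\strat_1$, so Lemma~\ref{lem:test} applies to $Q$. Put $\Vdot:=T_Q\Bdot$, a complex defined near $0\in\C^p$. If $(y;\lambda)\in SS(\Vdot)$, then Lemma~\ref{lem:test}(4) and \eqref{eq:graph} give $z\in X_y$ with $\lambda\cdot d_zF\in SS(\Adot)$. This covector is conormal to the stratum through $z$. Since $F$ is a stratified submersion, $\lambda$ is conormal to the stratum of $\mathfrak T$ through $y$. So $\Vdot$ is $\mathfrak T$-constructible.

It follows that $\rhom(F^{-1}\Vdot,\Adot)$ is $\strat$-constructible near $V(F)$. By Lemma~\ref{lem:test}(1) and (2),
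$$\rhom(\Vdot,\Vdot)_0\cong\RHom\big(Q,\ \rhom(F^{-1}\Vdot,\Adot)_{|V(F)}\big)=0.$$
So the identity of $\Vdot$ vanishes near $0$; that is, $\Vdot=0$ near $0$.

Therefore $\RHom(Q,\psi_\gamma\Adot)\cong\psi_\gamma\Vdot=0$ for every arc. This says that $R\Gamma(D;\psi_\gamma\Adot)\to(\psi_\gamma\Adot)_{x'}$ is an isomorphism. As $x'\in D\cap M$ was arbitrary, $\psi_\gamma\Adot$ is constant on $D\cap M$.
\end{proof}

\begin{cor}\label{cor:bmm}
Let $F$ be Whitney stratified by $(\strat,\mathfrak T)$. Then all pairs of strata of $\strat$ satisfy $a_F$ if and only if no stratum has blow-up in codimension $0$, that is, if and only if, for each $S\in\strat$, all fibers of $\overline{T^*_{F_{|S}}\U}\to\C^p$ have dimension at most $n$.
\end{cor}

\begin{proof}
If $a_F$ holds, the fiber over $y$ lies in the union of the conormal bundles of the manifolds $S'\cap X_y$, $S'\in\strat$, which has dimension $n$. For the converse, apply Theorem~\ref{thm:bmm} to $F-y$ and $\Adot=R_{\overline S}$, for each $y$ and each $S$. The stratum $S$ is visible for this complex.
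\end{proof}

For $p=1$, the dimension bound is automatic. If $V(f)$ is a union of strata, then $f$ is Whitney stratified near $V(f)$, so we recover the $a_f$ theorem of \cite{bmm,parusinski}. This is not an independent proof of that case, since a form of Theorem~\ref{thm:onevar}(1) is also the basis of the argument in \cite{bmm}. Those papers obtain the strict condition $w_f$ as well; we make no claim about the strict condition for $p>1$.

\begin{thebibliography}{99}

\bibitem{bmm} J.~Brian\c con, Ph.~Maisonobe and M.~Merle, Localisation de syst\`emes diff\'erentiels, stratifications de Whitney et condition de Thom, \emph{Invent. Math.} 117 (1994), 531--550.

\bibitem{dimca} A.~Dimca, \emph{Sheaves in Topology}, Springer, 2004.

\bibitem{ft} R.~Fernandes and K.~Takeuchi, Euler obstructions and Verdier specializations, arXiv:2609.01020.

\bibitem{ginzburg} V.~Ginzburg, Characteristic varieties and vanishing cycles, \emph{Invent. Math.} 84 (1986), 327--402.

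\bibitem{gv} S.~Guillermou and C.~Viterbo, The singular support of sheaves is $\gamma$-coisotropic, arXiv:2203.12977.

\bibitem{hms} J.-P.~Henry, M.~Merle and C.~Sabbah, Sur la condition de Thom stricte pour un morphisme analytique complexe, \emph{Ann. Sci. \'Ecole Norm. Sup.} 17 (1984), 227--268.

\bibitem{hironaka} H.~Hironaka, Stratification and flatness, in \emph{Real and Complex Singularities (Oslo, 1976)}, 199--265.

\bibitem{illusie} L.~Illusie, Around the Thom--Sebastiani theorem, arXiv:1604.07004.

\bibitem{ks} M.~Kashiwara and P.~Schapira, \emph{Sheaves on Manifolds}, Springer, 1990.

\bibitem{lesaito} L\^e D.~T. and K.~Saito, La constance du nombre de Milnor donne des bonnes stratifications, \emph{C. R. Acad. Sci. Paris} 277 (1973), 793--795.

\bibitem{liao} X.~Liao, Chern classes of vanishing cycles for maps having no blowups, arXiv:2611.32080.

\bibitem{enriched} D.~B.~Massey, Singularities and enriched cycles, \emph{Pacific J. Math.} 215 (2004), 35--84.

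\bibitem{massey} D.~B.~Massey, Vanishing cycles and Thom's $a_f$ condition, \emph{Bull. London Math. Soc.} 39 (2007), 591--602. Numbering follows arXiv:math/0605369.

\bibitem{mather} J.~Mather, Notes on topological stability, \emph{Bull. Amer. Math. Soc.} 49 (2012), 475--506.

\bibitem{nadler} D.~Nadler, A microlocal criterion for commuting nearby cycles, arXiv:2003.11477.

\bibitem{ny} D.~Nadler and Z.~Yun, Automorphic gluing functor in Betti Geometric Langlands, arXiv:2105.12318.

\bibitem{orgogozo} F.~Orgogozo, Modifications et cycles proches sur une base g\'en\'erale, \emph{Int. Math. Res. Not.} (2006).

\bibitem{parusinski} A.~Parusi\'nski, Limits of tangent spaces to fibres and the $w_f$ condition, \emph{Duke Math. J.} 72 (1993), 99--108.

\bibitem{sabbah83} C.~Sabbah, Morphismes analytiques stratifi\'es sans \'eclatement et cycles \'evanescents, \emph{Ast\'erisque} 101--102 (1983), 286--319.

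\bibitem{sabbah85} C.~Sabbah, Quelques remarques sur la g\'eom\'etrie des espaces conormaux, \emph{Ast\'erisque} 130 (1985), 161--192.

\bibitem{schurmann} J.~Sch\"urmann, \emph{Topology of Singular Spaces and Constructible Sheaves}, Birkh\"auser, 2003.

\bibitem{teissier} B.~Teissier, Vari\'et\'es polaires II, in \emph{Lecture Notes in Math.} 961, Springer, 1982, 314--491.

\bibitem{trotman} D.~Trotman, Une version microlocale de la condition $(w)$ de Verdier, \emph{Ann. Inst. Fourier} 39 (1989), 825--829.

\end{thebibliography}

\end{document}
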